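# The closure of Dirichlet problems in non-divergence form with simultaneously varying operators and domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the limits of Dirichlet problems for uniformly elliptic operators $A^\varepsilon:D^2$ on arbitrary open sets $\Omega^\varepsilon$, in every dimension. Let $\rho^\varepsilon$ be the solution of the adjoint problem with right hand side $1$. We prove that the solutions converge for all data if and only if $\rho^\varepsilon$ and $\rho^\varepsilon A^\varepsilon$ converge weakly. The possible weak limits form an explicit compact convex set, and each of its points defines a well posed relaxed Dirichlet problem. We also obtain a corrector in the uniform norm and identify the limits of Bellman equations on varying domains.

## 1. Introduction

This paper deals with the problems
$$
-A^\varepsilon:D^2u^\varepsilon=f\ \text{ in }\Omega^\varepsilon,\qquad u^\varepsilon\in H^1_0(\Omega^\varepsilon). \tag{1.1}
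$$
The open sets $\Omega^\varepsilon$ are arbitrary subsets of a fixed ball $\Omega\subset\mathbb R^n$, $n\ge2$. The symmetric matrices $A^\varepsilon$ satisfy $\alpha I\le A^\varepsilon\le\beta I$. They are smooth for each $\varepsilon$, so that (1.1) has a clear meaning, but no uniform regularity is assumed. We want to know when $u^\varepsilon$ converges, which problem the limit solves, and which limit problems occur.

For operators in divergence form these questions were answered by Dal Maso and Murat [10]. The limit problem contains the $H$-limit of the matrices and a measure, the "strange term" of [6], [9]. Measures produced by the same holes and by different operators are comparable.

For (1.1) there are two new obstacles. First, the comparison fails completely (Section 5). Second, a matrix and a measure cannot describe the limit, even without holes. Indeed Nadirashvili [22] and Safonov [23] showed that, for $n\ge3$, two regularizations of one measurable matrix may lead to different solutions.

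We show that a single adjoint solution carries all the information on both the coefficients and the holes. Let $\rho^\varepsilon\in H^1_0(\Omega^\varepsilon)$ solve
$$
-\operatorname{div}\operatorname{div}(\rho^\varepsilon A^\varepsilon)=1\ \text{ in }\Omega^\varepsilon, \tag{1.2}
$$
extend it by zero, and put $\sigma^\varepsilon=\rho^\varepsilon A^\varepsilon$. Our main result (Theorem 4.1, with Proposition 3.1) is the following.

*The solutions of (1.1) converge for every bounded $f$ if and only if $(\rho^\varepsilon,\sigma^\varepsilon)$ converges weakly in $L^1$. This always happens along a subsequence. The possible limits are exactly the integrable pairs $(\rho,\sigma)$ which vanish outside $\Omega$ and satisfy*
$$
\rho\ge0,\qquad \alpha\rho I\le\sigma\le\beta\rho I,\qquad -\operatorname{div}\operatorname{div}\sigma\le1_\Omega\ \text{ in }\mathcal D'(\mathbb R^n). \tag{1.3}
$$
*The limit of $u^\varepsilon$ is the unique function $u$ in a space $X(\rho)$, defined in Section 3, such that*
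$$
\int_\Omega\big(2\sigma Du\cdot D\varphi+u\,\sigma:D^2\varphi+u\varphi\big)\,dx=\int_\Omega f\varphi\rho\,dx\qquad\forall\varphi\in C^\infty(\mathbb R^n). \tag{1.4}
$$

Equation (1.4) is a weak form of $-A^0:D^2u+\mu^0u=f$, where $A^0=\sigma/\rho$ and $\mu^0=(1_\Omega+\operatorname{div}\operatorname{div}\sigma)/\rho$. We prove that the holes have no influence on $A^0$ (Theorem 4.5). In Section 6 we approximate $u^\varepsilon$ uniformly by a smooth multiple of the solution with datum $1$. In Section 8 we treat Bellman equations.

The difficulty is to find a space in which (1.4) has both existence and uniqueness, since no Poincaré inequality with weight $\rho$ is available. Existence rests on two estimates, proved in Section 7. The first is a weighted estimate of Meyers type, which controls the oscillations due to the coefficients. The second shows that the energy created by the holes is summable over the scales.

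Let us mention the closest earlier work. Arbitrary holes for one fixed diffusion were studied by Baxter, Chacon, and Jain [3], and periodic holes for fully nonlinear equations by Caffarelli and Lee [5]. Without holes, adjoint solutions are the classical tool of periodic homogenization [4], and $G$-compactness was proved by Zhikov and Sirazhudinov [25] under conditions which give $W^{2,2}$ estimates.

The idea of encoding the holes in the solution with datum $1$, and of using it in the weak formulation, comes from Dal Maso and Garroni [7] and Dal Maso and Toader [11]. In probabilistic terms $\rho$ is an occupation density. The convexity of (1.3) is familiar in stochastic control [15], and averaging $(\rho,\sigma)$ instead of $A$ is related to [19]. Energy estimates weighted by adjoint solutions appear in [13], [14].

*Contents*

1. Introduction
2. Preliminaries on operators in non-divergence form
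3. Relaxed Dirichlet problems
4. A global convergence result
5. An example
6. A corrector result
7. Proof of the compactness theorem
8. Bellman equations

## 2. Preliminaries on operators in non-divergence form

In this section we fix the notation, recall the known estimates that we need, and introduce an auxiliary weight.

*Notation*

By scaling we take $\Omega=B_{1/4}(0)$, and we regard it also as a subset of the torus $\mathbb T=\mathbb R^n/\mathbb Z^n$. Functions on subsets of $\Omega$ are extended by zero to $\mathbb T$. Functions on $\mathbb T$ are identified with periodic functions. An integral without domain is taken over $\mathbb T$ with respect to the Lebesgue measure. For a weight $\omega$ we write $\omega(E)=\int_E\omega$.

We fix $0<\alpha\le\beta$. Let $\mathcal A$ be the set of smooth symmetric matrix fields $A$ on $\mathbb T$ with $\alpha I\le A\le\beta I$, and let $L=A:D^2$. Periodicity is no restriction, since only the values in $\Omega$ enter (1.1). Unless otherwise indicated, the positive constants $c,C,\gamma$ depend only on $n,\alpha,\beta$.

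*Dirichlet problems*

Let $A\in\mathcal A$ and let $O\subseteq\Omega$ be open. For $f\in L^2$ the equation $-Lu=f$ in $O$ has a unique solution $u=G_{A,O}f\in H^1_0(O)$ (see [18], Chapter 8). For $f\ge0$ the maximum principle gives
$$
0\le G_{A,O}f\le G_{A,\Omega}f\le C\|f\|_\infty .
$$
Let $\rho\in H_0^1(O)$ be the solution of the adjoint problem (1.2). It is nonnegative and bounded, and
$$
\int G_{A,O}f=\int f\rho . \tag{2.1}
$$
We call $(\rho,\sigma)=(\rho,\rho A)$ the *classical pair* of $(A,O)$.

If $0\le z\in H^1_0(O)$ and $-Lz\le t$ in $O$ for a constant $t\ge0$, then
$$
-Lz\le t\,1_O\ \text{ in }\mathbb T. \tag{2.2}
$$
To see this, write $L$ in divergence form, test with $\varphi\min(z/\delta,1)$, where $\varphi\ge0$, and let $\delta\to0$. The same argument gives $-\operatorname{div}\operatorname{div}\sigma\le1_O$.

*Known estimates*

Let $\Gamma_t(x,y)$ be the heat kernel of $L$ in $\mathbb R^n$. We put
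$$
S_tf(x)=e^{-t}\int_{\mathbb R^n}\Gamma_t(x,y)f(y)\,dy,\qquad R=(I-L)^{-1}=\int_0^\infty S_t\,dt .
$$

(I) *Aleksandrov's estimate* [18], [20]. We have $\|Rf\|_\infty\le C\|f\|_{L^n(\mathbb T)}$.

(II) *The Krylov–Safonov estimates* [18], [20]. If $|z|\le1$ and $|Lz|\le1$ in $B_4$, then $\|z\|_{C^\gamma(B_3)}\le C$. Moreover, let $z\in H^1(\mathbb T)$ be bounded, with $Lz\ge-3$. If $z\le M$ in $B_r(x)$, and $z\le M-s$ on a subset of $B_{r/2}(x)$ of measure at least $|B_{r/4}|/2$, then $z\le M-cs+Cr^2$ in $B_{r/2}(x)$. The nonsmooth case follows by considering $e^tS_tz$ and letting $t\to0$.

(III) *Lin's estimate* [21], in the form of [1], Proposition 3.1. Let $z\in C^\infty(\mathbb T)$, with $|z|\le1$ and $|Lz|\le1$. For $t\ge1$ there is a set of measure at most $Ct^{-\gamma}$ in $\mathbb T$ outside which every point $x$ satisfies
$$
|z(y)-z(x)-Dz(x)\cdot(y-x)|\le t|y-x|^2\qquad\text{for }|y-x|\le\sqrt n .
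$$

(IV) *Escauriaza's bounds* ([12], Theorems 1.1 and 1.2; see also [2], [14]). There is a positive solution $m$ of $\operatorname{div}\operatorname{div}(mA)=0$ in $\mathbb R^n$ which is an $A_\infty$ weight, with constants depending only on $n,\alpha,\beta$, such that
$$
C_0^{-1}k_{t/C_0}\le\Gamma_t\le C_0k_{C_0t},\qquad k_t(x,y)=\frac{m(y)}{m(B_{\sqrt t}(y))}\,e^{-|x-y|^2/t}.
$$
Here $C_0$ depends only on $n,\alpha,\beta$. In particular $m(B)\le C_\theta\,m(E)$ whenever $B$ is a ball, $E\subseteq B$, and $|E|\ge\theta|B|$.

We need three consequences of (IV). The first is
$$
\int_E\Gamma_t(x,y)\,dy\ge c_\theta\qquad\text{if }E\subseteq B_{\sqrt t/\theta}(x),\quad|E|\ge\theta t^{n/2}. \tag{2.3}
$$
The other two hold with $K=4C_0^2$ and $0<s\le t\le\tau\le2t$:
$$
\Gamma_t\le C\,\Gamma_{K\tau},\qquad \Gamma_s(x,y)\Gamma_t(x,y')\le C\,\Gamma_{Ks}(x,y)\Gamma_{K\tau}(y,y'). \tag{2.4}
$$
They follow from the doubling property of $m$ and from
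$$
\frac{|x-y|^2}{s}+\frac{|x-y'|^2}{t}\ge\frac{|x-y|^2}{2s}+\frac{|y-y'|^2}{4t}.
$$

*The auxiliary weight*

Let $\omega$ be the smooth solution of $\omega-\operatorname{div}\operatorname{div}(\omega A)=1$ on $\mathbb T$. Then $\int f\omega=\int Rf$. Hence $\omega\ge0$, $\int\omega=1$, and
$$
\int(\psi-L\psi)\,\omega=\int\psi,\qquad \int(S_tf)\,\omega\le\int f\omega\quad\text{for }f\ge0. \tag{2.5}
$$

**Lemma 2.1.** *The following properties hold.*

(a) $\|\omega\|_{L^{n/(n-1)}}\le C$, *and hence* $\omega(E)\le C|E|^{1/n}$ *for* $E\subseteq\mathbb T$.

(b) *If $B\subset\mathbb R^n$ is a ball, $E\subseteq B$, and $|E|\ge\theta|B|$, then $\omega(B)\le C_\theta\,\omega(E)$.*

(c) *For every open $O\subseteq\Omega$, the classical pair of $(A,O)$ satisfies $\rho\le C\omega$.*

(d) *For $z\in C^\infty(\mathbb T)$ and $\delta>0$,*
$$
\alpha\int|Dz|^2\omega+\frac12\int z^2\le\int z(z-Lz)\,\omega,\qquad \alpha\int_{\{|z|<\delta\}}|Dz|^2\omega\le\delta\int|z-Lz|\,\omega. \tag{2.6}
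$$

*Proof.* Property (a) is dual to (I).

By periodization the inequality in (2.5) holds also with integrals over $\mathbb R^n$. If $B$ has radius $r\le n$, take $f=1_E$ and $t=r^2$, and use (2.3) to obtain (b). For larger balls, apply this in each period cell.

To prove (c), let $f\ge0$ and write $G_{A,\Omega}f=\int_0^\infty e^{tL_\Omega}f\,dt$, where $e^{tL_\Omega}$ is the Dirichlet semigroup. For $t\le1$ we have $e^{tL_\Omega}f\le eS_tf$. For $t\ge1$ the barrier $1-|x|^2$ gives $e^{tL_\Omega}f\le Ce^{-ct}\sup_\Omega S_1f$. By (IV), $\sup_\Omega S_1f\le C\inf_\Omega S_\tau f$ for $K\le\tau\le2K$. Therefore $G_{A,O}f\le CRf$, and (c) follows from (2.1).

For (d), use (2.5) with $\psi=z^2$. Then use it with $\psi=\Theta(z)$, where $\Theta(0)=\Theta'(0)=0$ and $\Theta''=1_{(-\delta,\delta)}$, and note that $0\le\Theta(z)\le z\Theta'(z)$ and $|\Theta'|\le\delta$. ∎

By (b), a set of small $\omega$-measure has small Lebesgue measure, uniformly with respect to $A$.

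## 3. Relaxed Dirichlet problems

In this section we describe the closure of the classical pairs. We then introduce the relaxed problem and prove that it has at most one solution.

*The set of admissible pairs*

Let $\mathcal K$ be the set of the pairs $(\rho,\sigma)$ in $L^1(\Omega)$, with $\sigma$ symmetric, which satisfy (1.3). It is convex and contains all classical pairs. We endow it with the weak topology of $L^1$.

**Proposition 3.1.** *The set $\mathcal K$ is compact and metrizable, and the classical pairs are dense in it.*

*Proof.* Let $(\rho,\sigma)\in\mathcal K$. We replace it by $t^2(\rho,\sigma)(\cdot/t)$, with $t<1$, and mollify. Then we take a convex combination with the classical pair of $(\alpha I,\Omega)$. These operations preserve $\mathcal K$ and can be made to change the pair arbitrarily little in $L^1$. So we may assume that:

- $\rho\in C^\infty(\overline\Omega)$ is positive in $\Omega$ and zero on $\partial\Omega$;
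- $A=\sigma/\rho$ is smooth and equals $\alpha I$ near $\partial\Omega$, so that it extends to an element of $\mathcal A$.

The function $V=(1+\operatorname{div}\operatorname{div}\sigma)/\rho$ is then smooth and nonnegative in $\Omega$.

By the density theorem for relaxed problems in divergence form [8], [9], there are open sets $O_k\subseteq\Omega$ with the following property. If $g_k\to g$ strongly in $H^{-1}(\Omega)$, the solutions $y_k\in H_0^1(O_k)$ of $-\operatorname{div}(ADy_k)=g_k$ converge weakly in $H^1_0(\Omega)$ to a solution of $-\operatorname{div}(ADy)+Vy=g$.

Let $\rho_k$ and $\rho_\Omega$ be the solutions of (1.2) for $(A,O_k)$ and $(A,\Omega)$. Then $0\le\rho_k\le\rho_\Omega$ and
$$
-\operatorname{div}(AD\rho_k)=1+\operatorname{div}(\rho_k\operatorname{div}A)\quad\text{in }O_k .
$$
So $(\rho_k)$ is bounded in $H^1_0(\Omega)$, and a subsequence converges in $L^2$ to some $\tilde\rho$. The right hand sides then converge strongly in $H^{-1}$. Hence $-\operatorname{div}\operatorname{div}(\tilde\rho A)+V\tilde\rho=1$, which is also the equation of $\rho$.

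The function $(\rho-\tilde\rho)/m$ is smooth in $\Omega$ and tends to zero at $\partial\Omega$. It solves a homogeneous elliptic equation with zero order coefficient $V\ge0$, and so it vanishes. This proves the density.

By Lemma 2.1 (a), (c), the classical pairs are bounded in $L^{n/(n-1)}$. Hence so is $\mathcal K$, which is clearly weakly closed. ∎

*The space $X(\rho)$*

For dyadic $h\le1/8$, let $\mathcal Q_h$ be the family of the dyadic cubes of side $h$ in $\mathbb T$. For a function $u$, a vector field $p$, and a weight $\rho$, we define
$$
d_h(u,p;\rho)^2=\sum_{Q\in\mathcal Q_h}\ \inf_{\ell\text{ affine}}\int_{3Q}\Big\{\Big(\frac{|u-\ell|^2}{h^2}+|p-D\ell|^2\Big)\rho+|u-\ell|^2\Big\}dx .
$$
This is a seminorm in $(u,p)$. We say that $u\in L^2(\Omega)$ belongs to $X(\rho)$ if there is $p\in L^2(\rho\,dx)$ such that $d_h(u,p;\rho)\to0$ as $h\to0$.

The field $p$ is unique on $\{\rho>0\}$. Indeed, let $u=0$ and $t>0$. If $\{\rho>t\}$ fills half of $Q$, then $|D\ell|^2|Q|\le Ct^{-1}h^{-2}\int_Q\ell^2\rho$ for every affine $\ell$. As $h\to0$ these cubes exhaust $\{\rho>t\}$ in measure, so $p=0$ on this set.

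We write $p=Du$. If $\rho$ is bounded, Poincaré's inequality shows that $H_0^1(\Omega)\subseteq X(\rho)$, with the usual gradient.

*The relaxed problem*

Given $(\rho,\sigma)\in\mathcal K$ and $f\in L^\infty(\Omega)$, let $B(u,\varphi)$ denote the left hand side of (1.4). The *relaxed Dirichlet problem* is
$$
u\in X(\rho),\qquad B(u,\varphi)=\int f\varphi\rho\quad\forall\varphi\in C^\infty(\mathbb T). \tag{3.1}
$$

**Remark 3.2.** If $(\rho,\sigma)$ is the classical pair of $(A,O)$, then $u=G_{A,O}f$ solves (3.1). Indeed
$$
u\varphi=G_{A,O}(f\varphi-2ADu\cdot D\varphi-uA:D^2\varphi),
$$
and it is enough to apply (2.1).

For a general pair, $\nu=1_\Omega+\operatorname{div}\operatorname{div}\sigma$ is a nonnegative measure. For smooth $u$ the equation in (3.1) reads $-\sigma:D^2u+u\nu=f\rho$.

**Proposition 3.3.** *Every solution of (3.1) satisfies*
$$
\int\sigma Du\cdot Du+\frac12\int u^2\le\int fu\rho . \tag{3.2}
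$$
*In particular there is at most one solution.*

*Proof.* Let $\ell_Q$ be minimizers in the definition of $d_h=d_h(u,Du;\rho)$. Let $(\chi_Q)$ be a smooth partition of unity subordinate to the cubes $3Q$, with $|D^j\chi_Q|\le Ch^{-j}$ for $j\le2$. Put $u_h=\sum\chi_Q\ell_Q$. Since $\sum D\chi_Q=0$ and $\sum D^2\chi_Q=0$, we have
$$
Du_h-Du=\sum\big\{\chi_Q(D\ell_Q-Du)+(\ell_Q-u)D\chi_Q\big\},
$$
$$
|D^2u_h|\le\sum\big\{|D^2\chi_Q||\ell_Q-u|+2|D\chi_Q||D\ell_Q-Du|\big\}.
$$
Therefore, with $\|\cdot\|_\rho$ the norm of $L^2(\rho\,dx)$,
$$
\|u_h-u\|_{L^2}+h^{-1}\|u_h-u\|_\rho+\|Du_h-Du\|_\rho+h\|D^2u_h\|_\rho\le Cd_h .
$$
It follows that $B(u_h-u,u_h)\to0$, and so $B(u_h,u_h)\to\int fu\rho$. On the other hand
$$
B(u_h,u_h)=\int\sigma Du_h\cdot Du_h+\frac12\int_\Omega u_h^2+\frac12\int u_h^2\,d\nu ,
$$
and the last term is nonnegative. ∎

## 4. A global convergence result

In this section we prove the main theorem. From now on $\varepsilon$ varies in a sequence tending to $0$.

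*The main result*

**Theorem 4.1.** *For every $(\rho,\sigma)\in\mathcal K$ and $f\in L^\infty(\Omega)$, problem (3.1) has a unique solution $G_{\rho,\sigma}f$, and $\|G_{\rho,\sigma}f\|_\infty\le C\|f\|_\infty$.*

*Moreover, let $(\rho^\varepsilon,\sigma^\varepsilon)$ and $(\rho,\sigma)$ belong to $\mathcal K$, and let $G^\varepsilon$ and $G$ be the corresponding operators. The following conditions are equivalent:*

(a) *$(\rho^\varepsilon,\sigma^\varepsilon)\rightharpoonup(\rho,\sigma)$ weakly in $L^1$;*

(b) *$G^\varepsilon f\rightharpoonup Gf$ weakly in $L^2$ for every $f\in L^\infty$;*

(c) *whenever $(f^\varepsilon)$ is bounded in $L^\infty$, $f\in L^\infty$, and $f^\varepsilon\rho^\varepsilon\rightharpoonup f\rho$ weakly in $L^1$, we have $G^\varepsilon f^\varepsilon\to Gf$ strongly in $L^q$ for every $q<\infty$; furthermore $\rho^\varepsilon\rightharpoonup\rho$ weakly in $L^1$.*

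Together with Proposition 3.1 and Remark 3.2, this shows that every sequence (1.1) has a subsequence converging to a problem (3.1), and that every problem (3.1) is such a limit. The closure of the problems (1.1) is thus homeomorphic to $\mathcal K$.

The proof rests on the following compactness theorem, which is proved in Section 7.

**Theorem 4.2.** *Let $A^\varepsilon\in\mathcal A$, with operators $L^\varepsilon$ and weights $\omega^\varepsilon$. Let $v^\varepsilon\in H^1(\mathbb T)$ satisfy $0\le v^\varepsilon\le1$ and $v^\varepsilon-L^\varepsilon v^\varepsilon\ge0$. Let $0\le\rho^\varepsilon\le C\omega^\varepsilon$, with $\rho^\varepsilon\rightharpoonup\rho$ weakly in $L^1$. Then $\int|Dv^\varepsilon|^2\omega^\varepsilon\le C$. Moreover, along a subsequence, $v^\varepsilon\to v$ and $Dv^\varepsilon\to p$ in measure, where $p\in L^2(\rho\,dx)$ and*
$$
\lim_{h\to0}d_h(v,p;\rho)=0 .
$$

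We shall use an elementary fact. If $g^\varepsilon\to g$ in measure and $0\le\rho^\varepsilon\rightharpoonup\rho$ weakly in $L^1$, then
$$
\int|g|^2\rho\le\liminf\int|g^\varepsilon|^2\rho^\varepsilon . \tag{4.1}
$$
If these integrals are bounded, $|\sigma^\varepsilon|\le C\rho^\varepsilon$, and $\sigma^\varepsilon\rightharpoonup\sigma$, then also $g^\varepsilon\sigma^\varepsilon\rightharpoonup g\sigma$. Both statements follow by truncating $g^\varepsilon$ and using the equi-integrability of $\rho^\varepsilon$.

**Lemma 4.3.** *Let the classical pairs of $(A^\varepsilon,\Omega^\varepsilon)$ converge to $(\rho,\sigma)$ in $\mathcal K$. Let $|f^\varepsilon|\le1$ and $f^\varepsilon\rho^\varepsilon\rightharpoonup f\rho$. Then (3.1) has a solution $u$, and $u^\varepsilon=G_{A^\varepsilon,\Omega^\varepsilon}f^\varepsilon$ converges to $u$ in $L^1$.*

*Proof.* Let $w^\varepsilon=G_{A^\varepsilon,\Omega^\varepsilon}1$. We have $0\le w^\varepsilon\pm u^\varepsilon\le C$, and (2.2) gives $L^\varepsilon(w^\varepsilon\pm u^\varepsilon)\ge-2$ in $\mathbb T$. Hence Theorem 4.2 applies to the two functions $1-(w^\varepsilon\pm u^\varepsilon)/(C+2)$.

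Taking their difference, we find $u\in X(\rho)$ and a subsequence along which $u^\varepsilon\to u$ in measure. Along the same subsequence $Du^\varepsilon$ converges in measure to a field equal to $Du$ on $\{\rho>0\}$, and $\int|Du^\varepsilon|^2\rho^\varepsilon\le C$.

By Remark 3.2 and the fact above, we can pass to the limit in each term of (3.1). By Proposition 3.3 the whole sequence converges. ∎

Since the classical pairs are dense, this lemma already defines $G_{\rho,\sigma}$ for every $(\rho,\sigma)\in\mathcal K$, with the stated bound.

*Reconstructing the pair*

Let $\lambda\ge1$. For a classical pair let $P=\lambda(\lambda-L)^{-1}$, with Dirichlet conditions on $O$. This operator is positive, $P1\le1$, and $Pg=\lambda G(g-Pg)$. By (2.1),
$$
\Big|\int(g-Pg)\rho\Big|\le\frac{\|g\|_\infty}{\lambda}. \tag{4.2}
$$

Suppose that classical pairs converge to $(\rho,\sigma)$, that $(g^\varepsilon)$ is bounded in $L^\infty$, and that $g^\varepsilon\rho^\varepsilon\rightharpoonup g\rho$. We claim that
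$$
P^\varepsilon g^\varepsilon\to Pg\quad\text{in }L^1, \tag{4.3}
$$
where $Pg$ now denotes the unique bounded solution $r$ of $r=\lambda G_{\rho,\sigma}(g-r)$.

Uniqueness follows from (3.2). Along a subsequence, $(P^\varepsilon g^\varepsilon)\rho^\varepsilon\rightharpoonup r'\rho$ with $r'$ bounded. Lemma 4.3 then gives $P^\varepsilon g^\varepsilon\to r=\lambda G_{\rho,\sigma}(g-r')$ in $L^1$. This convergence implies $r\rho=r'\rho$, which proves the claim.

**Lemma 4.4.** *The operator $G_{\rho,\sigma}$ determines $(\rho,\sigma)$.*

*Proof.* The choice $\varphi=1$ in (3.1) gives $\int Gf=\int f\rho$, which determines $\rho$.

Let $\xi$ be a unit vector, let $\ell(x)=\xi\cdot x$ in $\Omega$, and put
$$
Z_\lambda=\lambda\big(P(\ell^2)-2\ell\,P\ell+\ell^2P1\big).
$$
This function is determined by $G$. So it is enough to prove that, for smooth $\varphi$,
$$
\Big|\int\varphi Z_\lambda\rho-2\int\varphi\,\sigma\xi\cdot\xi\Big|\le C_\varphi\lambda^{-1/2}. \tag{4.4}
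$$
By (4.3) and density we may assume that the pair is classical.

For smooth $\psi$ put $H\psi=\psi-P(\psi-L\psi/\lambda)$. This is the solution of $(\lambda-L)H\psi=0$ in $O$ with boundary value $\psi$. Hence $H$ is positive, $H1=1-P1$, and
$$
P\psi+H\psi=\psi+\lambda^{-1}P(L\psi).
$$
We evaluate this identity at $x\in O$ for three choices of $\psi$.

- The choice $\psi=|\cdot-x|^2$ gives $P(|\cdot-x|^2)(x)\le C/\lambda$.
- The choice $\psi=|\cdot-x|^4$ then gives $H(|\cdot-x|^4)(x)\le C/\lambda^2$.
- The choice $\psi=(\ell-\ell(x))^2$, with $a=A\xi\cdot\xi$, gives by the Cauchy–Schwarz inequality
$$
|Z_\lambda(x)-2Pa(x)|=\lambda H\psi(x)\le C\,(1-P1(x))^{1/2}.
$$

The first bound also yields $|\varphi Pa-P(\varphi a)|\le C_\varphi\lambda^{-1/2}$. Now (4.4) follows from (4.2), applied to $g=1$ and to $g=\varphi a$. ∎

*Proof of Theorem 4.1.* Existence and uniqueness have already been proved.

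(a) ⇒ (c). For classical pairs this is Lemma 4.3, together with the uniform bound. In general, for each $\varepsilon$, Proposition 3.1 and Lemma 4.3 provide a classical pair $(\tilde\rho^\varepsilon,\tilde\sigma^\varepsilon)$, with operator $\tilde G^\varepsilon$, such that
$$
(\tilde\rho^\varepsilon,\tilde\sigma^\varepsilon)\rightharpoonup(\rho,\sigma),\qquad f^\varepsilon\tilde\rho^\varepsilon\rightharpoonup f\rho,\qquad \|\tilde G^\varepsilon f^\varepsilon-G^\varepsilon f^\varepsilon\|_{L^1}\to0 .
$$
We conclude by applying Lemma 4.3 to these pairs.

(c) ⇒ (b). Take $f^\varepsilon=f$.

(b) ⇒ (a). By the implications already proved, every cluster point of $(\rho^\varepsilon,\sigma^\varepsilon)$ has the operator $G$. By Lemma 4.4 it equals $(\rho,\sigma)$. Since $\mathcal K$ is compact, (a) follows. ∎

*The limit matrix*

**Theorem 4.5.** *Let the classical pairs of $(A^\varepsilon,\Omega^\varepsilon)$ and of $(A^\varepsilon,\Omega)$ converge to $(\rho,\sigma)$ and to $(\rho_*,\sigma_*)$ respectively. Let $A^0$ be a bounded matrix field such that $\sigma_*=\rho_*A^0$. Then $\sigma=\rho A^0$.*

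*Proof.* Let $g^\varepsilon=\varphi\,(A^\varepsilon-A^0)\xi\cdot\xi$, with $\varphi$ smooth, and mark by a star the objects related to $(A^\varepsilon,\Omega)$. Since $g^\varepsilon\rho_*^\varepsilon\rightharpoonup0$, (4.3) gives $P_*^\varepsilon g^\varepsilon\to0$ in $L^1$.

The operator $P_*^\varepsilon-P^\varepsilon$ is positive. Hence
$$
|P_*^\varepsilon g^\varepsilon-P^\varepsilon g^\varepsilon|\le\|g^\varepsilon\|_\infty(1-P^\varepsilon1).
$$
Using (4.2) twice we obtain $\limsup|\int g^\varepsilon\rho^\varepsilon|\le C_\varphi/\lambda$. As $\lambda$ is arbitrary, $\int\varphi\,(\sigma-\rho A^0)\xi\cdot\xi=0$. ∎

## 5. An example

In this section we show that the comparison theorem of [10], Section 8, has no analogue for (1.1), even if $A^\varepsilon$ converges uniformly to a constant matrix. We use the radial operators of Gilbarg and Serrin [17].

Let $n\ge3$ and $\alpha<\beta$, and put
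$$
r=\varepsilon^{n/(n-2)}|\log\varepsilon|,\qquad\delta=|\log\varepsilon|^{-1/2}.
$$
Let $\Omega^\varepsilon$ be obtained from $\Omega$ by removing the closed balls of radius $r$ centred at the points of $\varepsilon\mathbb Z^n$. Since $\varepsilon^{-n}r^{n-2}\to\infty$, the solutions for the matrix $\alpha I$ tend to $0$ (see [6]). Thus the strange term is $+\infty$.

Let $y$ be the position of $x$ relative to the nearest centre, and define in $\Omega$
$$
A^\varepsilon=\alpha I+\alpha\delta\,\zeta(|y|)\Big(I-\frac{y\otimes y}{|y|^2}\Big).
$$
Here $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=1$ on $[r,\varepsilon/4]$, and $\zeta=0$ near $0$ and on $[\varepsilon/3,\infty)$. Then $A^\varepsilon\to\alpha I$ uniformly.

With $\kappa=n-2+(n-1)\delta$, the function $(r/|y|)^\kappa$ solves $L^\varepsilon q=0$ for $r<|y|<\varepsilon/4$. We cut it off between $|y|=\varepsilon/8$ and $|y|=\varepsilon/4$, extend it by $1$ in the holes, and call the result $q^\varepsilon$. Then $q^\varepsilon\to0$ in $L^1$, and in $\Omega^\varepsilon$
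$$
|L^\varepsilon q^\varepsilon|\le C\varepsilon^{-2}(r/\varepsilon)^\kappa\le C|\log\varepsilon|^{n-2}e^{-c\sqrt{|\log\varepsilon|}}\longrightarrow0 .
$$
The maximum principle gives
$$
|G_{A^\varepsilon,\Omega}f-G_{A^\varepsilon,\Omega^\varepsilon}f|\le C\|f\|_\infty\,(q^\varepsilon+o(1)).
$$
So the solutions for $A^\varepsilon$ converge to $G_{\alpha I,\Omega}f$. The same holes now produce the strange term $0$.

## 6. A corrector result

In this section we show that the solution with datum $1$ describes, in the uniform norm, the behaviour of every solution near the holes.

Assume that the classical pairs of $(A^\varepsilon,\Omega^\varepsilon)$ converge, and let $f\in L^\infty$. Put $u^\varepsilon=G^\varepsilon f$ and $w^\varepsilon=G^\varepsilon1$, and let $u^0$ and $w^0$ be their limits.

**Theorem 6.1.** *For every $\varphi\in C(\mathbb T)$,*
$$
\limsup_{\varepsilon\to0}\|u^\varepsilon-\varphi w^\varepsilon\|_\infty\le\|u^0-\varphi w^0\|_\infty . \tag{6.1}
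$$
*The infimum of the right hand side over $\varphi\in C^\infty(\mathbb T)$ is zero.*

*Proof.* We assume $|f|\le1$, so that $|u^\varepsilon|\le w^\varepsilon$. By Kato's inequality and (2.2), for every $t\in\mathbb R$ the functions $(u^\varepsilon-tw^\varepsilon)^\pm$ and $|u^\varepsilon-tw^\varepsilon|$ satisfy $L^\varepsilon z\ge-(1+|t|)$ in $\mathbb T$.

Put $T_\tau=e^\tau S_\tau$, for the operator $L^\varepsilon$. These functions then satisfy $z\le T_\tau z+(1+|t|)\tau$. Taking $t=\varphi(x)$ we obtain
$$
|u^\varepsilon-\varphi w^\varepsilon|(x)\le\|u^0-\varphi w^0\|_\infty+C_\varphi T_\tau\big(|u^\varepsilon-u^0|+|w^\varepsilon-w^0|\big)(x)+CT_\tau|\varphi-\varphi(x)|(x)+C_\varphi\tau .
$$
For fixed $\tau$, the second term on the right tends to zero uniformly, by (2.4) and (I). The last two terms are uniformly small with $\tau$, since $T_\tau(|\cdot-x|^2)(x)\le2n\beta\tau$. This proves (6.1).

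For the second assertion we drop the index $\varepsilon$, fix a centre, and put
$$
M(r)=\sup_{B_r}w,\qquad E(r)=\min_{t\in\mathbb R}\,\sup_{B_r}|u-tw|\le M(r).
$$
The minimum is attained for some $|t|\le1$. Write $M=M(r)$ and $E=E(r)$.

If $w\le M/2$ on half of $B_{r/4}$, then (II) gives $M(r/4)\le(1-c)M+Cr^2$.

Otherwise, let $z=u-tw$ be optimal. Up to changing the sign of $f$, we have $z\le0$ on half of $B_{r/2}$. By (II), $z\le(1-c)E+Cr^2$ in $B_{r/2}$. The function $z'=z+\frac{cE}{2M}w$ therefore satisfies:

- $z'\le(1-c/2)E+Cr^2$ in $B_{r/2}$;
- $(z')^-\le E$ in $B_r$;
- $(z')^-\le(1-c/4)E$ on half of $B_{r/4}$.

Applying (II) to $(z')^-$, we get $E(r/4)\le(1-c')E+Cr^2$.

In both cases $(EM)(r/4)\le(1-c)(EM)(r)+Cr^2$. Hence $E(r)^2\le E(r)M(r)\le Cr^{2\gamma}$.

Cover $\mathbb T$ by finitely many balls of radius $r$, with a smooth partition of unity $(\chi_i)$. Along a subsequence the optimal constants $t_i^\varepsilon$ converge to some $t_i$. Then $\varphi=\sum t_i\chi_i$ satisfies $\|u^0-\varphi w^0\|_\infty\le Cr^\gamma$. ∎

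## 7. Proof of the compactness theorem

In this section we prove Theorem 4.2. We fix $A\in\mathcal A$, and for smooth $z$ we write $d_h(z)=d_h(z,Dz;\omega)$.

*Solutions with bounded data*

**Lemma 7.1.** *Let $z\in C^\infty(\mathbb T)$, with $|z|\le1$ and $|Lz|\le1$, and let*
$$
N(x)=\sup_{r>0}\,r^{-1}\operatorname{osc}_{B_r(x)}z .
$$
*Then $\int N^q\omega\le C$ for some $q>2$ depending only on $n,\alpha,\beta$.*

*Proof.* Let $g=1+|Dz|$, and let $\mathcal M$ be the centred maximal operator for the doubling measure $\omega\,dx$.

*Step 1: $N\le C\mathcal Mg$.* We use the method of touching paraboloids (see [24]). Fix $x_0$ and $r\le1$, and put
$$
\Sigma=\operatorname{osc}_{B_{4r}(x_0)}z+r^2,\qquad v(x)=z(x_0+rx)/\Sigma .
$$
In $B_4$ the function $v$ has oscillation at most $1$, and it solves an equation of the same type with right hand side bounded by $1$. Suppose that $\operatorname{osc}_{B_1}v\ge1/8$.

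For $k\ge2$ and $y\in B_1$ let
$$
v_k(y)=\min_{x\in\overline B_4}\Big\{v(x)+\frac k2|x-y|^2\Big\}.
$$
The minimum points satisfy $|x-y|\le\sqrt{2/k}$. By (II) we can fix $k$, depending only on $n,\alpha,\beta$, so that $0\le v-v_k\le1/16$. Then $v_k$ is $\sqrt{2k}$-Lipschitz and has oscillation at least $1/16$ in $B_1$. By Morrey's inequality, the set $Y$ of the points of $B_1$ where $v_k$ is differentiable and $|Dv_k|\ge c$ has measure at least $c$.

If $x$ is a minimum point for $y\in Y$, then
$$
Dv(x)=Dv_k(y),\qquad y=x+Dv(x)/k,\qquad D^2v(x)\ge-kI .
$$
The last inequality and the equation give $|D^2v(x)|\le C$. By the area formula, $|Dv|\ge c$ on a subset of $\overline B_2$ of measure at least $c$. Lemma 2.1 (b) then yields $\Sigma\le Cr\,\mathcal Mg(x_0)$.

Thus in every case $\operatorname{osc}_{B_r(x_0)}z\le\Sigma/8+Cr\,\mathcal Mg(x_0)$. Radii $r\ge1$ contribute at most $2$ to $N$. Hence $N\le N/2+C\mathcal Mg$, and $N$ is finite because $z$ is smooth.

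*Step 2: $\mathcal M(g^2)\le C(\mathcal Mg)^2$.* For $r\le1/8$, apply the first inequality in (2.6) to $\chi\,(z-z(x_0))$, where $\chi$ is a cut-off function between $B_r(x_0)$ and $B_{2r}(x_0)$. Young's inequality gives
$$
\int_{B_r(x_0)}|Dz|^2\omega\le C\big(N(x_0)^2+1\big)\,\omega(B_{2r}(x_0)).
$$
For larger $r$ we use the bound $\int g^2\omega\le C$, which also follows from (2.6). We conclude by Step 1 and doubling.

*Step 3.* We argue as in Gehring [16]. Let $t_0^2=\int g^2\omega$ and $t\ge t_0$. The Calderón–Zygmund decomposition, Step 2, and the weak type estimate for $\mathcal M$ give
$$
\int_{\{g>t\}}g^2\omega\le Ct^2\,\omega\{\mathcal M(g^2)>ct^2\}\le Ct^2\,\omega\{\mathcal Mg>ct\}\le Ct\int_{\{g>ct\}}g\,\omega .
$$
For $2<q\le3$ we multiply by $t^{q-3}$ and integrate over $t\ge t_0$. This gives
$$
\int g^q\omega\le t_0^q+C(q-2)\int g^q\omega .
$$
Since $g$ is bounded, the last term can be absorbed when $q$ is close to $2$. Step 1 and the maximal theorem complete the proof. ∎

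**Lemma 7.2.** *Under the same assumptions, $d_h(z)\le Ch^\theta$, where $\theta\in(0,1)$ depends only on $n,\alpha,\beta$.*

*Proof.* Let $E$ be the exceptional set in (III) for $t=h^{-1/2}$, so that $|E|\le Ch^{\gamma/2}$.

If $Q\not\subseteq E$, let $\ell$ be the first order Taylor polynomial of $z$ at a point of $Q\setminus E$. Then $|z-\ell|\le Ch^{3/2}$ on $3Q$. Comparing Taylor polynomials, we get $|Dz-D\ell|\le Ch^{1/2}$ on $3Q\setminus E$. Moreover $|Dz-D\ell|\le C(N+1)$ on all of $3Q$.

If $Q\subseteq E$, let $\ell$ be one of the values of $z$ on $Q$. Then $h^{-1}|z-\ell|+|Dz|\le CN$ and $|z-\ell|\le2$ on $3Q$.

Let $E'$ be the union of $E$ and of the cubes $3Q$ with $Q\subseteq E$. Then $|E'|\le C|E|$, and
$$
d_h(z)^2\le Ch+C\int_{E'}(N^2+1)\,\omega+C|E'| .
$$
We conclude by Hölder's inequality, Lemma 7.1, and Lemma 2.1 (a). ∎

*Supersolutions*

Let $v\in C^\infty(\mathbb T)$, with $0\le v\le1$ and $F=v-Lv\ge0$. Then $v=RF$, and $\int F\omega=\int v\le1$. We measure the energy of $v$ at the scale $\sqrt\tau$ by
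$$
J(\tau)=\int F\,(S_{K\tau}F)\,\omega .
$$
This quantity is summable over the scales:
$$
\int_0^\infty J(\tau)\,d\tau=\frac1K\int Fv\,\omega\le1 . \tag{7.1}
$$

**Lemma 7.3.** *Let $0<a\le b\le1/2$ and $h^2\le b$. Then*
$$
d_h(S_av)\le C\frac{h^\theta}{b}+C\Big(\int_a^{4b}J\,d\tau\Big)^{1/2}, \tag{7.2}
$$
$$
\int\big(|v-S_av|+|D(v-S_av)|\big)\,\omega\le Ca^{1/4}. \tag{7.3}
$$

*Proof.* We average the first inequality in (2.4) over $\tau\in[b,2b]$ and obtain $S_bF\le Cb^{-1}RF\le C/b$. Hence $|LS_bv|\le C/b$, and Lemma 7.2 gives $d_h(S_bv)\le Ch^\theta/b$.

It remains, for (7.2), to estimate
$$
z=S_av-S_bv=\int_a^bS_tF\,dt\ge0 .
$$
Put $\eta=\int_a^{4b}J\,d\tau$. Let $s\le t\le1$ and $t\le\tau\le2t$. The second inequality in (2.4) gives $S_sF\,S_tF\le CS_{Ks}(F\,S_{K\tau}F)$. By (2.5),
$$
\int(S_sF)(S_tF)\,\omega\le CJ(\tau).
$$

Now fix $s\in[a,2b]$. For $t\ge s$ we use this bound with $\tau=t$. For $t<s$ we exchange the roles of $s$ and $t$ and average over $\tau\in[s,2s]$. Integrating with respect to $t\in[a,b]$, we get
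$$
\int z\,(S_sF)\,\omega\le C\eta\qquad\text{for }a\le s\le2b . \tag{7.4}
$$

We have $z-Lz\le S_aF$, and therefore $z-S_{h^2}z\le\int_a^{a+h^2}S_sF\,ds$. Since $z\ge0$, (2.6) and (7.4) yield
$$
\int|Dz|^2\omega+\int z^2\le C\eta,\qquad\int z\,(z-S_{h^2}z)\,\omega\le Ch^2\eta . \tag{7.5}
$$

Let $z_Q$ be a median of $z$ on $3Q$ for the Lebesgue measure. For $x\in3Q$, the inequality $|z(y)-z(x)|\ge|z_Q-z(x)|$ holds for $y$ in at least half of $3Q$. So (2.3) gives
$$
|z(x)-z_Q|^2\le C\,S_{h^2}\big(|z-z(x)|^2\big)(x).
$$
We expand the square and use (2.5) to obtain
$$
\sum_Q\int_{3Q}|z-z_Q|^2\omega\le C\int\big(S_{h^2}(z^2)-2zS_{h^2}z+z^2\big)\,\omega\le C\int z\,(z-S_{h^2}z)\,\omega .
$$
Moreover $z_Q^2\,|3Q|\le2\int_{3Q}z^2$. Choosing $\ell=z_Q$ and using (7.5), we find $d_h(z)^2\le C\eta$. This proves (7.2).

Finally, let $y=v-S_av=\int_0^aS_tF\,dt$. Then $0\le y\le1$, $\int y\,\omega\le a$, and $\int|y-Ly|\,\omega\le2$. We use the second inequality in (2.6) on $\{y<\delta\}$ and the first one on $\{y\ge\delta\}$. This gives
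$$
\int|Dy|\,\omega\le C\delta^{1/2}+C(a/\delta)^{1/2},
$$
and (7.3) follows with $\delta=\sqrt a$. ∎

*Proof of Theorem 4.2.* For fixed $\varepsilon$, the smooth functions $S^\varepsilon_\tau v^\varepsilon$ satisfy the same assumptions as $v^\varepsilon$, and they converge to $v^\varepsilon$ in $H^1$ as $\tau\to0$. So we may assume that $v^\varepsilon$ is smooth. The energy bound then follows from (2.6).

By (7.1) the functions $\Phi^\varepsilon(t)=\int_t^\infty J^\varepsilon\,d\tau$ are nonincreasing and take values in $[0,1]$. By Helly's theorem a subsequence converges pointwise to a nonincreasing function $\Phi$. We choose $a_\varepsilon\to0$ so slowly that $\Phi^\varepsilon(a_\varepsilon)\to\Phi(0+)$, and we put $\tilde v^\varepsilon=S^\varepsilon_{a_\varepsilon}v^\varepsilon$.

For small $h$, inequality (7.2) with $b=h^{\theta/2}$ gives
$$
\limsup_{\varepsilon\to0}d_h(\tilde v^\varepsilon,D\tilde v^\varepsilon;\omega^\varepsilon)\le Ch^{\theta/2}+C\big(\Phi(0+)-\Phi(4h^{\theta/2})\big)^{1/2}=:e(h),
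$$
and $e(h)\to0$ as $h\to0$.

For fixed $h$, the minimizing affine functions $\ell_Q^\varepsilon$ are bounded, because $d_h$ controls $\|\tilde v^\varepsilon-\ell^\varepsilon_Q\|_{L^2(3Q)}$. By a diagonal argument we may assume that they converge, for every small $h$ and every $Q\in\mathcal Q_h$.

Sets of small $\omega^\varepsilon$-measure have uniformly small Lebesgue measure. So, for $h$ small and then $\varepsilon$ small, $(\tilde v^\varepsilon,D\tilde v^\varepsilon)$ is close in measure to the function equal to $(\ell^\varepsilon_Q,D\ell^\varepsilon_Q)$ on each $Q$. It follows that $(\tilde v^\varepsilon,D\tilde v^\varepsilon)$ is a Cauchy sequence in measure. Let $(v,p)$ be its limit. By (7.3), $(v^\varepsilon,Dv^\varepsilon)$ has the same limit.

Since $\rho^\varepsilon\le C\omega^\varepsilon$, (4.1) gives $p\in L^2(\rho\,dx)$. Applied on each cube $3Q$, it also gives $d_h(v,p;\rho)\le Ce(h)$. ∎

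## 8. Bellman equations

In this section we apply Theorem 4.1 to fully nonlinear convex equations.

For each $\varepsilon$, let $\Omega^\varepsilon\subseteq\Omega$ be a smooth open set and let $A^\varepsilon_1,\dots,A^\varepsilon_{N_\varepsilon}\in\mathcal A$. No uniform bound is required on $N_\varepsilon$ or on the smoothness. For $f\in C^\infty(\overline\Omega)$ the problem
$$
-\max_iA_i^\varepsilon:D^2u^\varepsilon=f\ \text{ in }\Omega^\varepsilon,\qquad u^\varepsilon=0\ \text{ on }\partial\Omega^\varepsilon,
$$
has a unique solution in $C^2(\overline{\Omega^\varepsilon})$ (see [20]).

**Theorem 8.1.** *There exist a subsequence and a compact set $\mathcal C\subseteq\mathcal K$, both independent of $f$, such that $u^\varepsilon\to G_{\rho,\sigma}f$ in $L^q$ for every $q<\infty$. Here $(\rho,\sigma)$ is any maximizer of the linear functional $\int f\rho$ over $\mathcal C$.*

*Proof.* Let $\mathcal C^\varepsilon$ be the set of the classical pairs of $(A,\Omega^\varepsilon)$, where $A=\sum\theta_iA_i^\varepsilon$ with smooth $\theta_i\ge0$ and $\sum\theta_i=1$. Since $\mathcal K$ is compact, along a subsequence the closures of the sets $\mathcal C^\varepsilon$ converge in the Hausdorff sense to a compact set $\mathcal C$.

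For every such $A$ the maximum principle gives $G_{A,\Omega^\varepsilon}f\le u^\varepsilon$. Using a partition of unity we can choose $A$ so that $-A:D^2u^\varepsilon\le f+\varepsilon$. For this choice $u^\varepsilon\le G_{A,\Omega^\varepsilon}f+C\varepsilon$.

By Theorem 4.1, every subsequence of $(u^\varepsilon)$ therefore has a further subsequence which converges to $u=G_{\rho',\sigma'}f$ for some $(\rho',\sigma')\in\mathcal C$. Moreover $G_{\rho,\sigma}f\le u$ for all $(\rho,\sigma)\in\mathcal C$. Since $\int G_{\rho,\sigma}f=\int f\rho$, equality holds for every maximizer. This identifies $u$, and so the whole sequence converges. ∎
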